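\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\NM}{\mathsf{NM}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\begin{frontmatter}

\title{Maximal resolvability of regular Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy asked whether every regular Lindel\"of space of uncountable dispersion character is maximally resolvable. With no assumption on cardinal arithmetic, we show the following:

I. The answer is positive unless there is an inner model with a measurable cardinal;

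II. The answer is positive for spaces of cardinality less than $\aleph_{\omega+\omega}$ unless $\aleph_\omega$ carries a nonregular uniform ultrafilter.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For a cardinal $\lambda$, a space is $\lambda$-{\it resolvable} if it has $\lambda$ pairwise disjoint dense subsets.
The least size of a nonempty open set in $X$ is the {\it dispersion character} $\Delta(X)$.
We say that $X$ is {\it maximally resolvable} if it is $\Delta(X)$-resolvable, and {\it isodyne} if $|X| = \Delta(X)$.

Malykhin \cite{Malykhin} asked whether a regular Lindel\"of space $X$ with $\Delta(X) > \omega$ has to be $2$-resolvable.
Pavlov \cite{Pavlov} and Filatova \cite{Filatova} proved that it does.
Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} obtained $\omega$-resolvability and asked whether $X$ is maximally resolvable.
Lipin \cite{LipinCAP} reduced their question to isodyne spaces whose cardinality has countable cofinality, and pointed out that even $\omega_1$-resolvability is unknown for these spaces.
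For recent progress on the parallel problems about countably compact and pseudocompact spaces, see \cite{LipinFC}.

Here we settle the remaining case under the assumption that no inner model has a measurable cardinal (Theorem \ref{TMain}).
Thus the answer is positive in $L$ and in all its set-generic extensions, however large the continuum is, and a counterexample cannot be obtained without large cardinals.
At $\aleph_\omega$, the first open case, a statement about ultrafilters is enough (Theorem \ref{TAleph}).
We do not know whether the assumption can be dropped.

The proof has three parts.
In Section \ref{SMin} we show that a minimal counterexample contains many large closed sets that are scattered in a weak sense.
In Section \ref{SWide} we resolve it when certain small cardinals carry large almost disjoint families, and in Section \ref{SNarrow} we resolve it when they do not.

Several ideas are borrowed.
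We reserve disjoint accumulating sets for a point as in Pavlov's method of traces \cite{Pavlov}, and we get colors from successive layers of accumulation points, as in Lipin's work on products \cite{LipinProd}.
Almost disjoint families were applied to the Lindel\"of problem in \cite{JSS, LipinCAP}, and the end of the proof of Lemma \ref{LLayers} adapts the stepping-up argument of \cite{JSS}.
The decomposition in Section \ref{SNarrow} is a Davies tree \cite{Davies}, used in the spirit of the splitting theorems for strongly almost disjoint families \cite{HJS}.

\section{Preliminaries}

All spaces are regular and $T_1$, and resolvable subspaces are understood to be nonempty.
For an infinite set $A \subseteq X$ we write $A^\circ$ for the set of {\it complete accumulation points} of $A$, i.e. the points whose every neighborhood contains $|A|$ points of $A$.
This set does not change when fewer than $|A|$ points are removed from $A$.
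It is nonempty if $X$ is Lindel\"of and $|A|$ is regular and uncountable.

Four known results on resolvability will be used.

\begin{proposition}[Ceder, \cite{Ceder}]\label{PCeder}
A space is $\lambda$-resolvable as soon as each of its nonempty open sets has a $\lambda$-resolvable subspace.
In particular, a union of $\lambda$-resolvable subspaces is $\lambda$-resolvable.
\end{proposition}

\begin{theorem}[Bhaskara Rao, \cite{Rao}]\label{TRao}
If $\cf\kappa = \omega$ and a space is $\lambda$-resolvable for all $\lambda < \kappa$, then it is $\kappa$-resolvable.
\end{theorem}

\begin{theorem}[Juh\'asz, Soukup, Szentmikl\'ossy, \cite{JSS}]\label{TJSS}
If $\rho$ is infinite, $\Delta(X) > \rho$ and all closed discrete subsets of $X$ have size at most $\rho$, then $X$ is $\omega$-resolvable.
\end{theorem}

\begin{theorem}[Lipin, \cite{LipinCAP}]\label{TLipin}
An isodyne Lindel\"of space $X$ with $\cf|X| > \omega$ is maximally resolvable.
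\end{theorem}

The next theorem is an instance of the coloring principle $\mathrm{Pr}_1$.

\begin{theorem}[Shelah, \cite{Shelah}; see also \cite{Rinot}]\label{TPr}
Let $\theta$ be the double successor of an uncountable regular cardinal.
There is $c : [\theta]^2 \to \theta$ with the following property.
For every $\alpha < \theta$, any family of $\theta$ pairwise disjoint nonempty countable subsets of $\theta$ has members $a, b$ such that $\xi < \eta$ and $c(\xi,\eta) = \alpha$ for all $\xi \in a$, $\eta \in b$.
\end{theorem}

\begin{corollary}\label{CPr}
For such $c$, every unbounded $A \subseteq \theta$ and every $\alpha < \theta$ there is $d < \theta$ with the following property.
For each countable $a \subseteq \theta \setminus d$ there is $\eta \in A$ such that $\xi < \eta$ and $c(\xi,\eta) = \alpha$ for all $\xi \in a$.
\end{corollary}
\begin{proof}
Otherwise we can choose, for $i < \theta$, countable sets $a_i$ that have no suitable $\eta$, and ordinals $\eta_i \in A$, so that $a_j \cup \{\eta_j\}$ lies above $a_i \cup \{\eta_i\}$ whenever $i < j$.
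By Theorem \ref{TPr} some $\eta_j$ is suitable for some $a_i$, a contradiction.
\end{proof}

Let $\NM$ be the statement that there is no inner model with a measurable cardinal.
An indexed family of sets is {\it point-finite} if every point occurs in it for only finitely many indices.
An ultrafilter on a set $T$ is {\it uniform} if all its members have size $|T|$, and {\it regular} if it contains a point-finite family of $|T|$ sets.

\begin{theorem}[Donder, \cite{Donder}; see also {\cite[Theorem 8.1]{Usuba}}]\label{TDonder}
Under $\NM$, every uniform ultrafilter on a singular cardinal is regular.
\end{theorem}

\begin{theorem}[Dodd, Jensen, \cite{DJ}]\label{TDJ}
Assume $\NM$.
\begin{enumerate}
\item[{\rm(a)}] If $\omega_1 \leq \nu \leq |P|$, then there is a family of at most $|P|^+$ subsets of $P$ of size $\nu$ such that every subset of $P$ of size $\nu$ is contained in one of them.

\item[{\rm(b)}] Suppose an uncountable cardinal $\lambda$ remains a cardinal in a set-generic extension.
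If $\lambda$ is regular, then it remains regular. If $\lambda$ is singular, then $\lambda^+$ remains regular.
\end{enumerate}
\end{theorem}

Both items are standard consequences of the covering lemma for the core model $K$.
Item (a) holds because $K$ satisfies GCH.
For (b), the extension satisfies $\NM$ and has the same $K$, so its singular cardinals are singular in $K$ and have the same successors there.

We need to regularize many ultrafilters at once.

\begin{lemma}\label{LReg}
Suppose $\kappa > \cf\kappa = \omega$ and all uniform ultrafilters on $\kappa$ are regular.
Let $\mathfrak{U}$ be a family of at most $\kappa$ uniform ultrafilters on a set $T$ of size $\kappa$.
Then there is $s : T \to [\kappa]^{<\omega}$ such that $\{t : \alpha \in s(t)\} \in \mathcal{U}$ for all $\alpha < \kappa$ and $\mathcal{U} \in \mathfrak{U}$.
\end{lemma}
\begin{proof}
We may assume $\mathfrak{U} \neq \emptyset$. Enumerate $\mathfrak{U} \times \kappa = \{(\mathcal{U}_i, \alpha_i) : i < \kappa\}$.
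Call $I \subseteq \kappa$ {\it good} if there is a point-finite family $(B_i)_{i \in I}$ with $B_i \in \mathcal{U}_i$.
The good sets form an ideal.
It is enough to show that $\kappa$ is good, since then we can put $s(t) = \{\alpha_i : t \in B_i\}$.

Suppose some infinite cardinal $\theta < \kappa$ is not good, and take an ultrafilter $\mathcal{V}$ on $\theta$ with no good members.
The ultrafilter
$$\{A \subseteq T : \{i < \theta : A \in \mathcal{U}_i\} \in \mathcal{V}\}$$
is uniform, so it contains a point-finite family $(A_\xi)_{\xi < \theta^+}$.
Put $I_\xi = \{i < \theta : A_\xi \in \mathcal{U}_i\} \in \mathcal{V}$, and let $I$ consist of the $i$ that belong to $I_\xi$ for $\theta^+$ many $\xi$.
The set $\theta \setminus I$ meets $I_\xi$ for at most $\theta$ many $\xi$. Hence $I$ contains some $I_\xi$, and $I \in \mathcal{V}$.
But we can choose distinct $\xi(i)$ with $i \in I_{\xi(i)}$ for $i \in I$, and the sets $A_{\xi(i)}$ show that $I$ is good. This is a contradiction.

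Thus $\kappa$ is the union of disjoint good sets $J_n$, $n < \omega$.
Write $T$ as an increasing union of sets $T_n$ of size less than $\kappa$.
If $(B_i)_{i \in J_n}$ witnesses that $J_n$ is good, then the sets $B_i \setminus T_n$, where $n < \omega$ and $i \in J_n$, witness that $\kappa$ is good.
\end{proof}

\begin{corollary}\label{CReg}
Let $\kappa$ be as in Lemma \ref{LReg}, let $X$ be an isodyne space of size $\kappa$, and let $\mu < \kappa$ be an infinite cardinal.
There is $r : X \to \mu$ such that $|\{x \in U : r(x) \geq \beta\}| = \kappa$ for all nonempty open $U$ and all $\beta < \mu$.
\end{corollary}
\begin{proof}
For each $x \in X$ extend the neighborhood filter of $x$ to a uniform ultrafilter on $X$.
Apply Lemma \ref{LReg} to these ultrafilters and put $r(x) = \max((s(x) \cap \mu) \cup \{0\})$.
\end{proof}

\section{Scattered subspaces of a minimal counterexample}\label{SMin}

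For the sake of induction we allow a small set of points to be discarded.

\begin{definition}\label{DCounter}
Let $\lambda$ be an infinite cardinal.
A $\lambda$-{\it counterexample} is a pair $(X,E)$ such that $X$ is a nonempty Lindel\"of space, $E \subseteq X$, $\Delta(X) > \lambda + |E|$, and $X \setminus E$ has no $\lambda$-resolvable subspace.
\end{definition}

From now until Proposition \ref{PFinal} we assume that $\NM$ holds and that a counterexample exists.
Let $\lambda$ be the least cardinal for which there is a $\lambda$-counterexample, and choose one, $(X,E)$, with the least possible $\kappa = |X|$.
Put $\rho = (\lambda + |E|)^+$.

\begin{definition}
A nonempty closed set $C \subseteq X$ is {\it critical} if $\Delta(C) \geq \rho$.
A set is $\rho$-{\it scattered} if each of its nonempty subsets has a nonempty relatively open subset of size less than $\rho$.
\end{definition}

The space $X$ is critical, and so is the closure of any nonempty $A \subseteq X$ with $\Delta(A) \geq \rho$.
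Hence every closed set either is $\rho$-scattered or contains a critical set.
By regularity, every nonempty relatively open subset of a critical set contains a critical set.

\begin{proposition}\label{PBasic}
The following statements hold.
\begin{enumerate}
\item[{\rm(1)}] Every critical set is isodyne of size $\kappa$. Moreover, $\cf\kappa = \omega$ and $\rho < \kappa$.

\item[{\rm(2)}] If $C$ is critical, $|D| < \kappa$ and $\omega \leq \theta < \lambda$, then $C \setminus D$ is $\theta$-resolvable.

\item[{\rm(3)}] If $H$ lies in the closure of each of $\lambda$ pairwise disjoint subsets of $X \setminus E$, then $H$ is nowhere dense.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $C$ is critical, then $(C, E \cap C)$ is a $\lambda$-counterexample, so $|C| = \kappa$. By the remark above, $C$ is isodyne.
If $\cf\kappa > \omega$, then Theorem \ref{TLipin} gives $\kappa$ disjoint dense subsets of $X$. At most $|E|$ of them meet $E$, so $X \setminus E$ is $\lambda$-resolvable, which is false.
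Since $\rho \leq \kappa$ is regular and uncountable, we get $\rho < \kappa$.

(2) By the minimality of $\lambda$, the set $C' \setminus D$ has a $\theta$-resolvable subspace for every critical $C' \subseteq C$. Apply Proposition \ref{PCeder}.

(3) If $\overline{H}$ contains a nonempty open set $U$, then $U \setminus E$ is $\lambda$-resolvable.
\end{proof}

\begin{lemma}\label{LUnc}
The cardinal $\lambda$ is uncountable.
\end{lemma}
\begin{proof}
Suppose $\lambda = \omega$.
For $x \in E$ fix a maximal disjoint family $\mathcal{A}_x$ of sets $A \subseteq X \setminus E$ with $|A| = \omega_1$ and $x \in A^\circ$.
Let $H = \{x \in E : |\mathcal{A}_x| > \rho\}$.
By recursion we can choose pairwise disjoint sets $A_{x,n} \in \mathcal{A}_x$ for $x \in H$ and $n < \omega$, because at most $\rho$ points are used altogether.
The sets $\bigcup_{x \in H} A_{x,n}$ and Proposition \ref{PBasic}(3) show that $H$ is nowhere dense.

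Take a critical set $C$ disjoint from $H$, and let $D$ be the union of all members of $\mathcal{A}_x$ for $x \in E \setminus H$. Then $|D| \leq \rho$.
Every subset of $C \setminus E$ of size greater than $\rho$ contains a set $A$ of size $\omega_1$ disjoint from $D$.
By the maximality of the families $\mathcal{A}_x$, the nonempty set $A^\circ$ lies in $C \setminus E$.
So the closed discrete subsets of $C \setminus E$ have size at most $\rho$.
By Theorem \ref{TJSS} the space $C \setminus E$ is $\omega$-resolvable, a contradiction.
\end{proof}

\begin{lemma}\label{LLayers}
There are a critical set $C$ and fewer than $\kappa$ closed $\rho$-scattered subsets of $C$ whose union meets every nonempty relatively open subset of $C$ in $\kappa$ points.
\end{lemma}
\begin{proof}
Suppose the lemma fails.
We use forcing with the nonempty open subsets of $X$, ordered by inclusion.
Given a generic filter $G$, call a set $D \subseteq X \setminus E$ from the ground model $G$-{\it dense} if $\overline{D}$ contains a member of $G$.

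\medskip

{\it Step 1. No generic extension has a sequence of length $\lambda$ of pairwise disjoint $G$-dense sets.}

Suppose $U$ forces that $(\dot{D}_\alpha)_{\alpha < \lambda}$ is such a sequence.
For each $\alpha$ take a maximal disjoint family $\mathcal{W}_\alpha$ of conditions $W \subseteq U$ that force $\dot{D}_\alpha$ to equal a particular set $D_{\alpha,W}$ whose closure contains $W$.
The set $\bigcup_{W \in \mathcal{W}_\alpha} (W \cap D_{\alpha,W})$ is dense in $U$.
If $\alpha \ne \beta$ and $W \in \mathcal{W}_\alpha$ meets $W' \in \mathcal{W}_\beta$, then the condition $W \cap W'$ shows that $D_{\alpha,W} \cap D_{\beta,W'} = \emptyset$.
So these $\lambda$ dense subsets of $U \setminus E$ are pairwise disjoint, which is impossible.

By Proposition \ref{PBasic}(2), there are $\theta$ disjoint $G$-dense sets for each cardinal $\theta < \lambda$.
Hence Step 1 implies that $\lambda$ remains a cardinal.
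Let $\nu = \lambda$ if $\lambda$ is regular, and $\nu = \lambda^+$ otherwise.
By Theorem \ref{TDJ}(b), $\nu$ remains regular.

\medskip

{\it Step 2. There are a nonempty open set $U$ and an increasing sequence $(F_\gamma)_{\gamma < \nu}$ of closed nowhere dense sets whose union meets every nonempty open subset of $U$ in $\kappa$ points.}

Take $r : X \to \nu$ from Corollary \ref{CReg} and put
$$I_{\beta,\gamma} = \{x \in X \setminus E : \beta \leq r(x) < \gamma\}.$$
If in an extension every $\beta < \nu$ had some $\gamma < \nu$ with $G$-dense $I_{\beta,\gamma}$, then the regularity of $\nu$ would give $\nu$ disjoint $G$-dense sets.
So for some $\beta$, some condition $U$ forces that no $I_{\beta,\gamma}$ is $G$-dense.
The sets $F_\gamma = \overline{U \cap I_{\beta,\gamma}}$ are as required.

Let $L_\gamma$ be the union of all subspaces of $F_\gamma \setminus (E \cup \bigcup_{\delta < \gamma} F_\delta)$ that are $\theta$-resolvable for every $\theta < \lambda$.
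The sets $L_\gamma$ are pairwise disjoint. By Proposition \ref{PCeder}, each nonempty $L_\gamma$ is $\theta$-resolvable for every $\theta < \lambda$.

\medskip

{\it Step 3. Every nonempty open $W \subseteq U$ meets $L_\gamma$ for unboundedly many $\gamma$.}

Given $\gamma_0 < \nu$, take a nonempty open $W'$ with $\overline{W'} \subseteq W \setminus F_{\gamma_0}$.
The set $\overline{W'}$ is critical and the lemma fails, so not all the sets $\overline{W'} \cap F_\gamma$ are $\rho$-scattered.
Let $\gamma$ be the least ordinal such that $\overline{W'} \cap F_\gamma$ contains a critical set $C$. Then $\gamma > \gamma_0$.

The sets $C \cap F_\delta$ for $\delta < \gamma$ are $\rho$-scattered.
Using the failure of the lemma again, we find a nonempty relatively open subset of $C$, and hence a critical set $C' \subseteq C$, that meets their union in fewer than $\kappa$ points.
By Proposition \ref{PBasic}(2), the nonempty set $C' \setminus (E \cup \bigcup_{\delta < \gamma} F_\delta)$ lies in $W \cap L_\gamma$.

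\medskip

{\it Step 4. The contradiction.}

If $\lambda$ is regular, split each $L_\gamma$ into dense subsets indexed by the ordinals $\alpha \leq \gamma$, and unite the pieces with the same index.
By Step 3 we obtain $\lambda$ disjoint subsets of $X \setminus E$ whose closures contain $U$. This contradicts Proposition \ref{PBasic}(3).

Now let $\lambda$ be the supremum of an increasing sequence of cardinals $(\lambda_i)_{i < \cf\lambda}$, where $\cf\lambda < \lambda$.
Write each $\gamma < \nu$ as an increasing union of sets $A_{\gamma,i}$, $i < \cf\lambda$, of size less than $\lambda$.
For $\alpha < \gamma$ let $i(\alpha,\gamma)$ be the least $i$ with $\alpha \in A_{\gamma,i}$.
For each $\gamma$ and $i$ take disjoint dense subsets $L_{\gamma,i,\alpha}$ of $L_\gamma$, indexed by $\alpha \in A_{\gamma,i}$, and put
$$D_{i,\alpha} = \bigcup\{L_{\gamma,i,\alpha} : \alpha < \gamma < \nu, \; i(\alpha,\gamma) \leq i\}.$$
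For a fixed $i$, the sets $D_{i,\alpha}$ are pairwise disjoint.

Suppose that for some $\alpha$ and some nonempty open $W \subseteq U$ all the sets $W \cap D_{i,\alpha}$ are nowhere dense.
For any $i$, every nonempty open subset of $W$ can then be shrunk so that it misses all $L_\gamma$ with $\gamma > \alpha$ and $i(\alpha,\gamma) \leq i$.
By Step 3 it meets some $L_\gamma$ with $\gamma > \alpha$ and $i(\alpha,\gamma) > i$.
Split each $L_\gamma$, $\gamma > \alpha$, into dense subsets indexed by the ordinals below $\lambda_{i(\alpha,\gamma)}$, and unite the pieces with the same index.
This gives $\lambda$ disjoint sets whose closures contain $W$, contrary to Proposition \ref{PBasic}(3).

Therefore $U$ forces that for every $\alpha < \nu$ some $D_{i,\alpha}$ is $G$-dense.
Since $\nu$ remains regular, one $i$ serves $\nu$ many $\alpha$. This contradicts Step 1.
\end{proof}

We now replace $(X,E)$ by $(C, E \cap C)$, where $C$ is given by Lemma \ref{LLayers}, and keep the cardinals $\lambda$, $\rho$ and $\kappa$.
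The new pair is a $\lambda$-counterexample, so Proposition \ref{PBasic}(3) applies to it, and the new $X$ is isodyne of size $\kappa$.
In addition, there are a cardinal $\iota < \kappa$ and closed $\rho$-scattered sets $Y_j \subseteq X$, $j < \iota$, such that
\begin{equation}\label{ELayers}
\Big|U \cap \bigcup_{j < \iota} Y_j\Big| = \kappa \quad \text{for every nonempty open } U \subseteq X.
\end{equation}

\section{Resolvability from large almost disjoint families}\label{SWide}

A family of sets of size $\nu$ is {\it almost disjoint} if any two of its members meet in fewer than $\nu$ points.
Two functions on a set of size $\nu$ are {\it eventually different} if they agree at fewer than $\nu$ points.

\begin{definition}
A regular cardinal $\nu < \kappa$ is {\it wide} if there is an almost disjoint family of $\kappa$ subsets of $\nu$, each of size $\nu$.
In this case $\theta(\nu)$ denotes the least cardinal $\theta$ for which there are $\kappa$ pairwise eventually different functions $\nu \to \theta$.
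\end{definition}

The increasing enumerations of almost disjoint sets are eventually different, so $\theta(\nu) \leq \nu$.

\begin{definition}
Let $\mu$ and $\eta$ be uncountable regular cardinals.
A family $(g_\xi)_{\xi < \kappa}$ of functions $\mu \to \eta$ is {\it escaping} if for all $B \in [\mu]^\mu$ and $d : B \to \eta$ there is $Q \in [\kappa]^{<\kappa}$ with the following property.
For every countable $a \subseteq \kappa \setminus Q$ there is $b \in B$ such that $g_\xi(b) > d(b)$ for all $\xi \in a$.
\end{definition}

\begin{lemma}\label{LEscape}
Suppose $\nu = \rho^{+n}$ is wide, where $3 \leq n < \omega$.
Let $\theta = \theta(\nu)$, and let $f_\xi : \nu \to \theta$, $\xi < \kappa$, be pairwise eventually different. Then:
\begin{enumerate}
\item[{\rm(1)}] $\theta = \nu$ or $\theta^+ = \nu$;

\item[{\rm(2)}] the family $(f_\xi)_{\xi < \kappa}$ is escaping;

\item[{\rm(3)}] there is $\chi < \kappa$ such that every $F \subseteq \kappa$ with $|F| > \chi$ has a bound $d < \nu$ in the following sense: for every countable $a \subseteq \nu \setminus d$ and every $\beta < \theta$, some $\xi \in F$ satisfies $f_\xi(\gamma) > \beta$ for all $\gamma \in a$.
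\end{enumerate}
\end{lemma}
\begin{proof}
Any $\rho^{+(n-1)}$ of the functions take pairwise distinct values at some point. This gives (1).

Thus $\theta = \sigma^+$ for an infinite cardinal $\sigma$.
The sizes of pairwise eventually different families of functions $\nu \to \sigma$ are bounded by some infinite $\chi < \kappa$.
Indeed, otherwise countably many such families, moved to disjoint ranges, would form a family of size $\kappa$, contrary to the minimality of $\theta$.
The same bound applies to functions on any set of size $\nu$ whose value at each point is confined to a given set of size less than $\theta$.

(2) Given $B$ and $d$, call a nonempty countable set $a \subseteq \kappa$ {\it bad} if the function $h_a = \min_{\xi \in a} f_\xi$ satisfies $h_a(b) \leq d(b)$ for all $b \in B$.
For disjoint $a$ and $a'$ the functions $h_a$ and $h_{a'}$ are eventually different.
So a maximal disjoint family of bad sets has size at most $\chi$, and its union is the required $Q$.

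(3) Suppose $F$ has no bound.
Then for each $i < \nu$ there are a countable $a_i \subseteq \nu \setminus i$ and $\beta_i < \theta$ such that every $\xi \in F$ has some $\gamma \in a_i$ with $f_\xi(\gamma) \leq \beta_i$.
Let $h_\xi(i) = (\gamma, f_\xi(\gamma))$ for the least such $\gamma$.
The functions $h_\xi$ are pairwise eventually different, and $h_\xi(i) \in a_i \times (\beta_i + 1)$. Hence $|F| \leq \chi$.
\end{proof}

The next lemma produces a single function that works for all open sets, although there may be $2^\kappa$ of them.
It is here that the Lindel\"of property interacts with the countable cofinality of $\kappa$.

\begin{lemma}\label{LGeneric}
Suppose there is an escaping family of functions $\mu \to \eta$.
Let $|I| \leq \kappa$, and for all $i \in I$ and $g : \mu \to \eta$ let $\mathcal{N}(i,g)$ be a family of subsets of $X$.
Assume that for every $i \in I$ and every nonempty open $U$ there are $B \in [\mu]^\mu$ and $d : B \to \eta$ such that
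\begin{itemize}
\item[$(*)$] if $b \in B$, and $h_k(b) > d(b)$ and $N_k \in \mathcal{N}(i,h_k)$ for all $k < \omega$, then $U \not\subseteq \bigcup_{k < \omega} N_k$.
\end{itemize}
Then there is $g : \mu \to \eta$ such that no nonempty open set belongs to any $\mathcal{N}(i,g)$.
\end{lemma}
\begin{proof}
Let $(g_\xi)_{\xi < \kappa}$ be escaping. For a nonempty countable $a \subseteq \kappa$ let $g_a = \sup_{\xi \in a} g_\xi$, which is a function $\mu \to \eta$.
Say that a set $Q \in [\kappa]^{<\kappa}$ {\it protects} a pair $(x,i) \in X \times I$ if no open neighborhood of $x$ belongs to $\mathcal{N}(i,g_a)$ for any countable $a \not\subseteq Q$.

Fix $i$ and a nonempty open $U$. Take $B$ and $d$ as in $(*)$, and take the corresponding $Q$ from the definition of an escaping family.
We claim that $Q$ protects $(x,i)$ for some $x \in \overline{U}$.
Otherwise, by the Lindel\"of property, $\overline{U}$ is covered by sets $N_k \in \mathcal{N}(i,g_{a_k})$, $k < \omega$, where $a_k \not\subseteq Q$.
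Pick $\xi_k \in a_k \setminus Q$.
There is $b \in B$ such that $g_{a_k}(b) \geq g_{\xi_k}(b) > d(b)$ for all $k$, and this contradicts $(*)$.

By regularity, for each $i$ the points $x$ with a protected pair $(x,i)$ are dense.
Choose one protecting set for each protected pair, and list the chosen sets as $Q_\zeta$, $\zeta < \kappa$.
Take cardinals $\kappa_n$ increasing to $\kappa$ and pick
$$\xi_n \in \kappa \setminus \bigcup\{Q_\zeta : \zeta < \kappa_n, \; |Q_\zeta| \leq \kappa_n\}.$$
The set $a = \{\xi_n : n < \omega\}$ is contained in no $Q_\zeta$, so $g = g_a$ is as required.
\end{proof}

\begin{proposition}\label{PWide}
If $3 \leq n < \omega$, then $\rho^{+n}$ and $\rho^{+(n+1)}$ are not both wide.
\end{proposition}
\begin{proof}
Suppose they are. Put $\mu = \rho^{+(n+1)}$ and $\nu = \theta(\mu)$.
By Lemma \ref{LEscape}(1), $\nu$ is one of our two wide cardinals. Put $\theta = \theta(\nu)$, so that $\theta = \rho^{+m}$ for some $m \geq 2$.
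By Lemma \ref{LEscape}(2) there are escaping families of functions $\mu \to \nu$ and $\nu \to \theta$. We apply Lemma \ref{LGeneric} to each of them in turn.

Fix pairwise eventually different functions $f_x : \nu \to \theta$ indexed by $x \in X$, the cardinal $\chi$ from Lemma \ref{LEscape}(3), and the function $r : X \to \mu$ from Corollary \ref{CReg}.
For $g : \mu \to \nu$, $N \subseteq X$ and $\gamma < \nu$ let
$$A_g(N,\gamma) = \{f_x(\gamma) : x \in N \setminus E, \; g(r(x)) = \gamma\}.$$
For $i < \nu$ let $\mathcal{N}(i,g)$ consist of the sets $N$ such that $A_g(N,\gamma)$ is bounded in $\theta$ for each $\gamma > i$.

Let us check $(*)$ for given $i$ and $U$.
Put $F_b = \{x \in U \setminus E : r(x) = b\}$. By the choice of $r$, the set $B = \{b < \mu : |F_b| > \chi\}$ is unbounded in $\mu$.
For $b \in B$ let $d(b) \geq i$ be a bound for $F_b$ in the sense of Lemma \ref{LEscape}(3).
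Suppose $\gamma_k = h_k(b) > d(b)$ and $N_k \in \mathcal{N}(i,h_k)$ for all $k$.
Take $\beta < \theta$ above all the sets $A_{h_k}(N_k,\gamma_k)$.
Some $x \in F_b$ satisfies $f_x(\gamma_k) > \beta$ for all $k$, and this $x$ lies in no $N_k$.

Lemma \ref{LGeneric} now gives $g : \mu \to \nu$ such that for every nonempty open $U$ the set
$$B_U = \{\gamma < \nu : A_g(U,\gamma) \text{ is unbounded in } \theta\}$$
has size $\nu$.
Put $p(x) = g(r(x))$ and $v(x) = f_x(p(x))$, and take $c : [\theta]^2 \to \theta$ from Theorem \ref{TPr}.
For $h : \nu \to \theta$ and $\alpha < \lambda$ let
$$D_{h,\alpha} = \{x \in X \setminus E : h(p(x)) < v(x), \; c(h(p(x)), v(x)) = \alpha\},$$
and let $\mathcal{N}'(\alpha,h)$ consist of the sets disjoint from $D_{h,\alpha}$.

We check $(*)$ for these families.
Given $\alpha$ and $U$, for $\gamma \in B_U$ take $d(\gamma)$ from Corollary \ref{CPr}, applied to $A_g(U,\gamma)$ and $\alpha$.
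Suppose $h_k(\gamma) > d(\gamma)$ for all $k$.
Then there is $x \in U \setminus E$ with $p(x) = \gamma$ such that $h_k(\gamma) < v(x)$ and $c(h_k(\gamma), v(x)) = \alpha$ for all $k$.
This point belongs to every $D_{h_k,\alpha}$, as required.

By Lemma \ref{LGeneric}, for some $h$ all the sets $D_{h,\alpha}$, $\alpha < \lambda$, are dense.
They are pairwise disjoint subsets of $X \setminus E$, a contradiction.
\end{proof}

\section{Resolvability without large almost disjoint families}\label{SNarrow}

By Proposition \ref{PWide}, there are two cardinals $\nu_1 < \nu_2$ among $\rho^{+3}, \ldots, \rho^{+6}$ that are not wide.
In this section $\nu$ always stands for one of them.
The sizes of almost disjoint families on $\nu$ are bounded below $\kappa$, since otherwise countably many such families, placed on disjoint copies of $\nu$, would show that $\nu$ is wide.
Fix a regular cardinal $\chi$ with $\nu_2 + \iota < \chi < \kappa$ that bounds these sizes for both values of $\nu$.

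Let $\mathcal{Z}_\nu$ be a maximal almost disjoint family of sets $Z \subseteq X \setminus E$ with $|Z| = \nu$ and $|Z^\circ| < \rho$.

\begin{proposition}\label{PZ}
The families $\mathcal{Z}_\nu$ have the following properties.
\begin{enumerate}
\item[{\rm(1)}] If $A \subseteq Y_j \setminus E$ and $|A| = \nu$, then $|A \cap Z| = \nu$ for some $Z \in \mathcal{Z}_\nu$.

\item[{\rm(2)}] If $P \subseteq X$ and $|P| < \kappa$, then at most $|P|^+ + \chi$ sets $Z \in \mathcal{Z}_\nu$ satisfy $|Z \cap P| = \nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The set $A^\circ$ is a nonempty subset of $Y_j$, so there is an open $W$ with $0 < |W \cap A^\circ| < \rho$.
Take an open $W'$ that meets $A^\circ$ and satisfies $\overline{W'} \subseteq W$.
Then $|A \cap W'| = \nu$ and $(A \cap W')^\circ \subseteq W \cap A^\circ$. Now use the maximality of $\mathcal{Z}_\nu$.

(2) A set of size $\nu$ meets at most $\chi$ members of $\mathcal{Z}_\nu$ in $\nu$ points. Apply Theorem \ref{TDJ}(a).
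\end{proof}

\begin{definition}
A set $M \subseteq X$ is:
\begin{itemize}
\item $\nu$-{\it full} if $Z \cup Z^\circ \subseteq M$ whenever $Z \in \mathcal{Z}_\nu$ and $|Z \cap M| = \nu$;

\item {\it full} if it is both $\nu_1$-full and $\nu_2$-full;

\item {\it admissible} if it is full, or it is the union of an increasing sequence of length $\nu_1$ or $\nu_2$ of full sets of size less than $|M|$.
\end{itemize}
\end{definition}

\begin{lemma}\label{LHull}
Suppose $M$ is full, $\sigma$ is a cardinal with $\chi \leq \sigma < \kappa$, and $P \in [M]^{\leq\sigma}$.
There is an admissible set $M'$ such that $P \subseteq M' \subseteq M$, $|M'| \leq \sigma$, and $M'$ is $\nu$-full whenever $\nu \ne \cf\sigma$.
\end{lemma}
\begin{proof}
Intersections of full sets are full, so there is a least full set $H(P) \supseteq P$, and $H(P) \subseteq M$.

Let $\sigma$ be regular. Write $P$ as an increasing union of $\sigma$ sets of size less than $\sigma$. Every subset of $P$ of size $\nu$ lies in one of them.
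By Proposition \ref{PZ}(2), at most $\sigma$ sets $Z \in \mathcal{Z}_\nu$ meet $P$ in $\nu$ points.
Add the corresponding sets $Z \cup Z^\circ$ to $P$, for both values of $\nu$, and iterate this operation $\chi$ times.
The result is full, so $|H(P)| \leq \sigma$ and we can take $M' = H(P)$.

Let $\sigma$ be singular. By the regular case, $|H(P')| < \sigma$ whenever $|P'| < \sigma$, so we may assume $|P| = \sigma$.
Write $P$ as an increasing union of sets $P_i$, $i < \cf\sigma$, of size less than $\sigma$, and put $M' = \bigcup_i H(P_i)$.
If $\nu \ne \cf\sigma$, then every subset of $M'$ of size $\nu$ meets some $H(P_i)$ in $\nu$ points, so $M'$ is $\nu$-full.
It follows that $M'$ is admissible, whether or not $\cf\sigma \in \{\nu_1,\nu_2\}$.
\end{proof}

Now we build a tree of finite sequences $t \in \kappa^{<\omega}$, together with admissible sets $M^t$ and sets $R^t \subseteq M^t$.
Start with $M^\emptyset = X$ and $R^\emptyset = X \setminus E$.
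If $|M^t| \leq \chi$, then $t$ is a leaf.
Otherwise we choose a continuous increasing sequence $(M^t_\gamma)_{\gamma \leq \ell}$, where $\ell$ is a limit ordinal, such that $M^t_0 = \emptyset$, $M^t_\ell = M^t$, and each $M^t_{\gamma+1}$ is admissible and of size less than $|M^t|$.
The successors of $t$ are the sequences $t\cat\gamma$ for $\gamma < \ell$, with
$$M^{t\cat\gamma} = M^t_{\gamma+1}, \qquad R^{t\cat\gamma} = R^t \cap (M^t_{\gamma+1} \setminus M^t_\gamma).$$
The sequence is chosen as follows.

I. $M^t$ is not full. We let the sets $M^t_{\gamma+1}$ run through a sequence witnessing that $M^t$ is admissible. In this case $\ell \leq \nu_2$.

II. $M^t$ is full. Let $\tau = |M^t|$ and $\ell = \cf\tau$, and write $M^t = \bigcup_{\gamma < \ell} P_\gamma$ with $|P_\gamma| < \tau$.
If $\tau = \sigma^+$, choose $\nu = \nu(t) \in \{\nu_1,\nu_2\}$ different from $\cf\sigma$. If $\tau$ is a limit cardinal, let $\nu = \nu(t) = \nu_1$.

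Suppose $M^t_\gamma$ is defined and has size less than $\tau$. At step $\gamma$ we go through the pairs $(x,i) \in M^t_\gamma \times \nu$ in some well-order.
For each pair we look for a set $Z \in \mathcal{Z}_\nu$ not yet used at this step, and a set
$$A \subseteq (Z \cap R^t) \setminus M^t_\gamma \quad \text{with } |A| = \nu \text{ and } x \in A^\circ$$
disjoint from the sets already reserved at this step.
If such sets exist, we {\it use} one such $Z$ and {\it reserve} a corresponding $A$ for $x$.
All used sets lie in $M^t$, because $M^t$ is full.
By Lemma \ref{LHull} there is an admissible $\nu$-full set $M^t_{\gamma+1} \subseteq M^t$ of size less than $\tau$ that contains $M^t_\gamma$, $P_\gamma$ and all sets used at this step.
(If $\tau$ is a limit cardinal, apply the lemma with a sufficiently large regular $\sigma < \tau$.)
At limit stages below $\cf\tau$ the size stays less than $\tau$.

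This completes the construction.
The cardinals $|M^t|$ decrease along branches, so for each $x \in X \setminus E$ the nodes $t$ with $x \in R^t$ form a finite chain.

Call a point $x$ $\nu$-{\it served} if $\nu$ sets were reserved for it at a single step of some node $t$ with $\nu(t) = \nu$. Call it {\it served} if it is $\nu_1$-served or $\nu_2$-served.
For a node $t$ of type II with $\nu(t) = \nu$ we have:
\begin{itemize}
\item[(S)] if $x \in M^t_\gamma$, $Z \in \mathcal{Z}_\nu$, $A \subseteq (Z \cap R^t) \setminus M^t_{\gamma+1}$, $|A| = \nu$ and $x \in A^\circ$, then $x$ is served.
\end{itemize}
Indeed, everything used at step $\gamma$ lies in $M^t_{\gamma+1}$, so $Z$ and $A$ were available for each pair $(x,i)$.

\begin{lemma}\label{LServed}
The set of served points is nowhere dense.
\end{lemma}
\begin{proof}
Fix $\nu$. For a set $Z \in \mathcal{Z}_\nu$ that was used at least once, let $Z^* \subseteq Z$ be the union of all sets reserved together with it.
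The sets reserved at step $\gamma$ of a node $t$ are disjoint subsets of $R^{t\cat\gamma}$. Hence the family of all $Z^*$ is point-finite, and each $Z^*$ meets at most $\nu$ others.
So the connected components of the intersection graph of this family have size at most $\nu$.
Enumerate each component in type at most $\nu$ and subtract from each member the earlier ones.
By almost disjointness we get pairwise disjoint sets $Z^{**} \subseteq Z^*$ with $|Z^* \setminus Z^{**}| < \nu$.

Join each $\nu$-served point $x$ to exactly $\nu$ sets $Z$ with $x \in (Z^{**})^\circ$.
Since $|Z^\circ| < \rho$, each $Z$ is joined to fewer than $\rho$ points, so the components of this bipartite graph have size at most $\nu$.
By a recursion of length at most $\nu$ in each component, choose pairwise distinct sets $Z_{x,\alpha}$, for $\nu$-served $x$ and $\alpha < \lambda$, with $Z_{x,\alpha}$ joined to $x$.
The $\lambda$ sets $\bigcup_x Z_{x,\alpha}^{**}$ are disjoint subsets of $X \setminus E$, and the closure of each contains all $\nu$-served points.
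Apply Proposition \ref{PBasic}(3).
\end{proof}

For $P \subseteq X$ let $P^{(1)}$ be the set of $x \in P$ whose every neighborhood contains at least $\rho$ points of $P$. Put $P^{(0)} = P$ and $P^{(k+1)} = (P^{(k)})^{(1)}$.

\begin{definition}
A set $P \subseteq X$ is {\it thin} if $P^{(1)} = \emptyset$. It is {\it deep} if it is not covered by finitely many thin sets.
\end{definition}

\begin{proposition}\label{PDeep}
If $P^{(k)} \ne \emptyset$ for all $k < \omega$, then $P$ is deep.
\end{proposition}
\begin{proof}
We show by induction on $n$ that if $P$ is covered by $n$ thin sets and a set $D$ of size less than $\rho$, then $P^{(n+1)} = \emptyset$. This is clear for $n = 0$.
Let $n > 0$. A point of one of the thin sets has an open neighborhood $W$ such that $W \cap P$ is covered by $n - 1$ thin sets and a set of size less than $\rho$. Then $W \cap P^{(n)} = (W \cap P)^{(n)} = \emptyset$.
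Therefore $P^{(n)} \subseteq D$, and $P^{(n+1)} = \emptyset$.
\end{proof}

Put $X_j = Y_j \setminus (E \cup \bigcup_{i < j} Y_i)$ for $j < \iota$.

\begin{definition}
A set $N \subseteq \kappa^{<\omega}$ is {\it large} for an open set $U$ if there are $j < \iota$, a node $t$, an ordinal $\delta$ with $\cf\delta > \chi$ and a stationary set $S \subseteq \delta$ such that:
\begin{enumerate}
\item[(L1)] $t\cat\gamma$ is a node and belongs to $N$ for every $\gamma \in S$;

\item[(L2)] the set $U \cap X_j \cap \bigcup_{\gamma \in S'} R^{t\cat\gamma}$ is deep for every stationary $S' \subseteq S$.
\end{enumerate}
\end{definition}

Largeness is preserved when $N$ or $U$ is enlarged. If $N \cup N'$ is large for $U$, then so is $N$ or $N'$.

\begin{lemma}\label{LLarge}
If $|Q| < \kappa$, then $\kappa^{<\omega} \setminus Q$ is large for every nonempty open set $U$.
\end{lemma}
\begin{proof}
By Lemma \ref{LServed} there is a nonempty open $W$ such that $\overline{W} \subseteq U$ and $\overline{W}$ has no served points.
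Put $\mu = \chi + |Q|$.
By (\ref{ELayers}) there is a least $j$ such that the closed set $F = \overline{W} \cap Y_j$ has size greater than $\mu$. Then $|F \setminus X_j| \leq \mu$.

Consider the nodes $t$ with
\begin{equation}\label{EDescent}
|F \cap M^t| > \mu, \qquad |(F \cap M^t) \setminus R^t| \leq \mu.
\end{equation}
The root is one of them, and no leaf is. Choose such a node $t$ with the least $|M^t|$, and write $M_\gamma$ for $M^t_\gamma$.
Let $\delta$ be the least ordinal with $|F \cap M_\delta| > \mu$.
If $\delta = \gamma + 1$, then $t\cat\gamma$ satisfies (\ref{EDescent}), contrary to the choice of $t$.
So $F \cap M_\delta$ is the increasing union of the sets $F \cap M_\gamma$, $\gamma < \delta$, of size at most $\mu$, and hence $\cf\delta = \mu^+$.
In particular, $t$ is of type II. Let $\nu = \nu(t)$.

Put $J = F \cap X_j \cap R^t \cap M_\delta$.
The set $(F \cap M_\delta) \setminus J$ has size at most $\mu$, so it lies in $M_{\gamma_0}$ for some $\gamma_0 < \delta$.
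The {\it level} of a point $x \in J$ is the ordinal $\gamma$ with $x \in R^{t\cat\gamma}$.
Call a set $P \subseteq J$ {\it cofinal} if the levels of its points are unbounded in $\delta$. The set $J$ itself is cofinal, because $|J| > \mu$.

We claim the following.
\begin{itemize}
\item[(C)] Let $P \subseteq J$, let $\gamma_0 < \gamma < \delta$ with $\cf\gamma = \nu$, and suppose that the levels of points of $P$ below $\gamma$ are unbounded in $\gamma$.
Then there are a point $x \in J$ of level $\gamma$ and a set $A \in [P]^\nu$ with $x \in A^\circ$.
\end{itemize}
Choose $A \subseteq P$ whose points have distinct levels forming a sequence of type $\nu$ increasing to $\gamma$.
By Proposition \ref{PZ}(1) we may shrink $A$ so that $A \subseteq Z$ for some $Z \in \mathcal{Z}_\nu$.
Take $x \in A^\circ$. Then $x \in F$. Since $M_{\gamma+1}$ is $\nu$-full and contains $A$, we also have $x \in Z^\circ \subseteq M_{\gamma+1}$.
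If $x \in M_\gamma$, then $x \in M_\beta$ for some $\beta < \gamma$. Applying (S) to the set $A \setminus M_{\beta+1}$, we see that $x$ is served, which is impossible.
So $x \in (F \cap M_{\gamma+1}) \setminus M_\gamma$. As $\gamma > \gamma_0$, the point $x$ belongs to $J$ and has level $\gamma$. This proves (C).

The set $S = \{\gamma < \delta : \cf\gamma = \nu, \; t\cat\gamma \notin Q\}$ is stationary in $\delta$.
Let $S' \subseteq S$ be stationary, and let $P$ be the set of points of $J$ with levels in $S'$.
For a cofinal set, the limit points of its levels form a club in $\delta$, which meets $S'$ unboundedly often.
So (C), applied to $J$, shows that $P$ is cofinal.
If $P^{(k)}$ is cofinal, then (C) gives points $x \in P$ of unboundedly many levels such that $x \in A^\circ$ for some $A \in [P^{(k)}]^\nu$.
Since $\nu \geq \rho$, each such point belongs successively to $P^{(1)}, \ldots, P^{(k+1)}$.
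Thus all the sets $P^{(k)}$ are cofinal, and $P$ is deep by Proposition \ref{PDeep}. This verifies (L2).
\end{proof}

\begin{proposition}\label{PFinal}
Under $\NM$ there is no $\lambda$-counterexample for any $\lambda$.
\end{proposition}
\begin{proof}
We finish the argument by finding $\lambda$ disjoint dense subsets of $X \setminus E$.

For $x \in X$, the subsets of $\kappa^{<\omega}$ that fail to be large for some open neighborhood of $x$ form an ideal.
By Lemma \ref{LLarge}, every member of this ideal has complement of size $\kappa$.
So some uniform ultrafilter on $\kappa^{<\omega}$ is disjoint from it.
Apply Lemma \ref{LReg} to these ultrafilters and intersect the values of the resulting function with $\lambda$.
We get $s : \kappa^{<\omega} \to [\lambda]^{<\omega}$ such that $\{t : \alpha \in s(t)\}$ is large for every nonempty open set and every $\alpha < \lambda$.

For $x \in X \setminus E$, let $t_0, \ldots, t_m$ be the nodes $t$ with $x \in R^t$, in order of length.
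Let $w(x)$ be the concatenation of the increasing enumerations of $s(t_0), \ldots, s(t_m)$.
For $j < \iota$ and a nonempty $w \in \lambda^{<\omega}$ put
$$P_{j,w} = \{x \in X_j : w \text{ is an initial segment of } w(x)\}.$$
By recursion on the length of $w$ define
$$O_{j,w} = P_{j,w} \setminus \bigcup_{u} D_{j,u}, \qquad D_{j,w} = O_{j,w} \setminus O_{j,w}^{(1)},$$
where $u$ runs over the nonempty proper initial segments of $w$.
Each $D_{j,w}$ is thin. It is dense in $O_{j,w}$, because $Y_j$ is $\rho$-scattered.
The sets $D_{j,w}$ are pairwise disjoint: $P_{j,w}$ meets $P_{j',w'}$ only if $j = j'$ and one of $w, w'$ extends the other, and that case is covered by the recursion.
Hence the sets
$$D_\alpha = \bigcup\{D_{j,w} : j < \iota, \; w \text{ ends with } \alpha\}, \qquad \alpha < \lambda,$$
are pairwise disjoint subsets of $X \setminus E$.

Fix $\alpha < \lambda$ and a nonempty open $U$. Take $j, t, \delta, S$ witnessing that $\{t' : \alpha \in s(t')\}$ is large for $U$.
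Since $\lambda < \cf\delta$, the value $s(t\cat\gamma)$ is the same for all $\gamma$ in some stationary $S' \subseteq S$.
So the sequences $w(x)$ for $x \in \bigcup_{\gamma \in S'} R^{t\cat\gamma}$ have a common initial segment $w$ that ends with $\alpha$.
By (L2), the set $U \cap P_{j,w}$ is deep.
Only finitely many thin sets are removed from $P_{j,w}$ to obtain $O_{j,w}$, so $U$ meets $O_{j,w}$, and therefore it meets $D_{j,w} \subseteq D_\alpha$.
Thus every $D_\alpha$ is dense, contrary to Definition \ref{DCounter}.
\end{proof}

\begin{theorem}\label{TMain}
If there is no inner model with a measurable cardinal, then every regular Lindel\"of space of uncountable dispersion character is maximally resolvable.
\end{theorem}
\begin{proof}
Let $X$ be such a space and let $U \subseteq X$ be nonempty and open.
Take a nonempty open $U' \subseteq U$ of the least size, and a nonempty open $W$ with $\overline{W} \subseteq U'$.
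Then $C = \overline{W}$ is an isodyne Lindel\"of space with $|C| \geq \Delta(X)$.
By Proposition \ref{PCeder} it is enough to show that $C$ is $|C|$-resolvable.

If $\cf|C| > \omega$, this is Theorem \ref{TLipin}. Suppose $\cf|C| = \omega$ and $\omega \leq \lambda < |C|$.
By Proposition \ref{PFinal} with $E = \emptyset$, the closure of every nonempty relatively open subset of $C$ has a $\lambda$-resolvable subspace.
By regularity and Proposition \ref{PCeder}, $C$ is $\lambda$-resolvable.
Theorem \ref{TRao} completes the proof.
\end{proof}

\begin{theorem}\label{TAleph}
If every uniform ultrafilter on $\aleph_\omega$ is regular, then every regular Lindel\"of space $X$ with $\omega < \Delta(X) \leq |X| < \aleph_{\omega+\omega}$ is maximally resolvable.
\end{theorem}
\begin{proof}
As in the previous proof, it is enough to exclude counterexamples of size at most $\aleph_\omega$.
Choose the minimal counterexample of Section \ref{SMin} among these. This is legitimate, since minimality was applied only to subspaces of $X$. Then $\kappa = \aleph_\omega$.

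The hypothesis $\NM$ was used in three ways.
Theorem \ref{TDonder} was needed only for $\kappa$, where it is now our assumption.
Theorem \ref{TDJ}(a) was needed only for $|P| < \kappa$. For $|P| = \omega_n$ it holds in ZFC by induction on $n$, because subsets of $\omega_n$ of smaller size are bounded.
Theorem \ref{TDJ}(b) was needed only for $\lambda < \kappa$. If an uncountable $\lambda < \aleph_\omega$ remains a cardinal, then it remains a successor cardinal, and so it remains regular.
\end{proof}

The simplest case of the problem that is still open in ZFC is the following. By Theorem \ref{TAleph}, a positive answer requires a nonregular uniform ultrafilter on $\aleph_\omega$.

\begin{question}
Is it consistent, relative to large cardinals, that some regular isodyne Lindel\"of space of cardinality $\aleph_\omega$ is not $\omega_1$-resolvable?
\end{question}

Outside Lemma \ref{LGeneric}, the Lindel\"of property was needed only to find complete accumulation points.

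\begin{question}
Does Theorem \ref{TMain} hold for linearly Lindel\"of spaces?
\end{question}

\end{document}
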